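\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\claim}[1]{\par\medskip\noindent\emph{Claim #1.}}
\newcommand{\claimproof}{\par\smallskip\noindent\emph{Proof.}\ }
\newcommand{\claimqed}{\hfill\quad$\triangle$}

\title{A Short Proof of a Theorem on Rank and Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"olzl and Porter showed that every Martin-L\"of random $\Delta^0_2$
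degree contains, for any computable ordinal $\alpha>0$, a sequence of
Cantor-Bendixson rank $\alpha$ that is random for a computable measure
with countable, rank-faithful support. We give a short, self-contained
proof. The measure is induced by a truth-table functional that is defined
by the same one-line formula for all $\alpha$, and a single induction
determines the derivatives of all $\Pi^0_1$ subclasses of its support.
\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of's definition of randomness makes sense for every computable
measure on $\cs$, including the \emph{countably supported} ones, which
give full measure to some countable set. Such a measure is concentrated on
its atoms, and these are computable by a result of Kautz~\cite{Kau91}.
Nevertheless, it may have noncomputable random sequences. If its support
is countable, then Cantor-Bendixson rank measures how deep inside the
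support these sequences lie.

The first examples, of ranks $1$ and $2$, come from constructions of
Bienvenu and Porter~\cite{BP12} and of Porter~\cite{Por15}. H\"olzl and
Porter~\cite{HP19} went on to realize all nonzero computable ranks in
every $\Delta^0_2$ random degree. Their supports are moreover
\emph{rank-faithful}: no member has a smaller rank in any other $\Pi^0_1$
class. The aim of this article is to give a simpler proof of their theorem.

\begin{theorem}[H\"olzl and Porter~\cite{HP19}]\label{thm-main}
Let $\mathbf{r}$ be a $\Delta^0_2$ degree containing a Martin-L\"of random
sequence, and let $\alpha>0$ be a computable ordinal. Then there are a
computable, countably supported measure $\mu$ and a sequence
$R\in\mathbf{r}$ such that
\begin{itemize}
\item[(i)] $R$ is $\mu$-Martin-L\"of random,
\item[(ii)] the Cantor-Bendixson rank of $R$ is $\alpha$, and
\item[(iii)] $\mu$ has rank-faithful support.
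\end{itemize}
\end{theorem}

Without the requirement of randomness, $\Delta^0_2$ sequences of
prescribed rank were obtained by Cenzer and Smith~\cite{CS89}, then in all
nonzero c.e.\ degrees by Cholak and Downey~\cite{CD93}, and finally in all
nonzero $\Delta^0_2$ degrees by Downey, Wu, and Yang~\cite{DWY15}. None of
these results is used here.

The proof in~\cite{HP19} builds a functional by effective transfinite
recursion on ordinal notations, with a join at successor stages and a
``dynamic join'', computed in phases, at limit stages. Its verification
relies on Hessenberg sums, on two theorems of Owings~\cite{Owi97} about
the rank of a join, and on the monotonicity of rank under truth-table
reductions.\footnote{In the arXiv version of~\cite{HP19}, the limit step
takes ordinals $\gamma_i$ increasing to $\alpha$ and uses that their
finite Hessenberg sums stay below $\alpha$. This holds only if $\alpha$ is
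a power of $\omega$, so the other limit ordinals call for an additional
argument there. The issue does not arise in our proof.} We need none of
this. Instead, we label the bit positions with ordinals below $\alpha$ and
write down the functional directly. The verification uses only
compactness and three standard facts, whose short proofs we include.

Several ideas come from earlier work. Inducing a countably supported
measure by comparing the input with an approximation of a random sequence
is the method of the slowdown functional of~\cite{BP12} and the tally
functionals of~\cite{Por15}. As in~\cite{HP19}, we split the random
sequence into pieces and use their independence to bound ranks from below.
The successor step of our Claim~3 is a direct counterpart of Owings's
theorem~\cite{Owi97} that $\rk(X\oplus Y)=\rk(X)$ implies
$Y\leq_{\mathrm T}X$. What is new is the way the pieces are coupled: an
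incorrect input bit erases almost all columns of the output with the same
or a higher label, and has no effect on the other columns.

Section~\ref{sec-background} collects the background, and
Section~\ref{sec-special} motivates the construction with small values of
$\alpha$. The proof is in Section~\ref{sec-proof} and does not depend on
Section~\ref{sec-special}.

\section{Background}\label{sec-background}

\subsection{Notation}

We identify elements of $\cs$ with subsets of $\omega$. We write $X\uh n$
for the first $n$ bits of $X$, and $\cyl\sigma$ for the cylinder of
sequences extending the string $\sigma$. Sequences $X$ and $Y$
\emph{agree on} $F\subseteq\omega$ if $X\cap F=Y\cap F$. Fix a computable
bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$. By
\emph{column $n$} of $Z$ we mean the set
$\{s\colon\langle n,s\rangle\in Z\}$. An \emph{approximation} of $A$ is a
uniformly computable sequence $(A_s)_{s\in\omega}$ that converges to $A$
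pointwise. By the limit lemma, every $\Delta^0_2$ sequence has one.

\subsection{Randomness with respect to a computable measure}

A probability measure $\mu$ on $\cs$ is \emph{computable} if
$\mu(\cyl\sigma)$ is a computable real, uniformly in $\sigma$. Its
\emph{support} consists of those $X$ with $\mu(\cyl{X\uh n})>0$ for all
$n$. A \emph{$\mu$-test} is a sequence $(\cU_i)_{i\in\omega}$ of uniformly
effectively open sets with $\mu(\cU_i)\leq2^{-i}$, and $X$ is
\emph{$\mu$-Martin-L\"of random}, or \emph{$\mu$-random}, if
$X\notin\bigcap_i\cU_i$ for every $\mu$-test. For the Lebesgue measure
$\lambda$ we simply say \emph{random}. A total Turing functional
$\Phi\colon\cs\to\cs$ induces the measure
$\lambda_\Phi=\lambda\circ\Phi^{-1}$. The following lemma is standard; its
last assertion goes back to Zvonkin and Levin~\cite{ZL70}.

\begin{lemma}\label{lem-induced}
Let $\Phi$ be a total Turing functional. Then $\lambda_\Phi$ is
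computable, its support is $\Phi(\cs)$, and $\Phi(X)$ is
$\lambda_\Phi$-random whenever $X$ is random.
\end{lemma}

\begin{proof}
From $\sigma$ we can compute $\Phi^{-1}(\cyl\sigma)$ as a finite union of
cylinders. Hence we can compute its measure, which is positive exactly
when $\cyl\sigma$ meets the compact set $\Phi(\cs)$. This gives the first
two assertions. The third holds because the preimage of a
$\lambda_\Phi$-test is a $\lambda$-test.
\end{proof}

The next lemma is a weak form of van Lambalgen's theorem~\cite{vL90}.

\begin{lemma}\label{lem-indep}
Let $A$ be random, and let $L\subseteq M$ be computable sets with
$M\setminus L$ infinite. Then $A\cap M\not\leq_{\mathrm T}A\cap L$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ computes $A\cap M$ from $A\cap L$. Let $\cU_i$ be
the set of $X$ such that $\Gamma^{X\cap L}(n){\downarrow}=X(n)$ for each
of the $i$ least elements $n$ of $M\setminus L$. These sets are uniformly
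effectively open and contain $A$. Once $X\cap L$ is fixed, membership in
$\cU_i$ is either impossible or prescribes $i$ bits outside $L$. So
$\lambda(\cU_i)\leq2^{-i}$ by Fubini's theorem, and $A$ is not random.
\end{proof}

\subsection{Cantor-Bendixson rank}

For closed $\cP\subseteq\cs$, let $D^0(\cP)=\cP$, obtain
$D^{\beta+1}(\cP)$ by removing the isolated points of $D^\beta(\cP)$, and
take intersections at limit ordinals. Each step removes only countably
many points, and $\cQ\subseteq\cP$ implies
$D^\beta(\cQ)\subseteq D^\beta(\cP)$. We write $\rk_\cP(Z)=\beta$ if
$Z\in D^\beta(\cP)\setminus D^{\beta+1}(\cP)$.

A \emph{$\Pi^0_1(B)$ class} is the set of paths through a $B$-computable
binary tree; for computable $B$ it is a \emph{$\Pi^0_1$ class}. The
\emph{Cantor-Bendixson rank} $\rk(Z)$ is the least value of $\rk_\cP(Z)$
over the $\Pi^0_1$ classes $\cP$ for which that value is defined. A
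$\Pi^0_1$ class $\cP$ is \emph{rank-faithful} if $\rk_\cP(Z)=\rk(Z)$
whenever $Z\in\cP$ and $\rk(Z)$ is defined. We need one classical fact.

\begin{lemma}\label{lem-isolated}
An isolated point $Z$ of a $\Pi^0_1(B)$ class is computable from $B$.
\end{lemma}

\begin{proof}
Let $Z$ be the only path extending $\sigma$ through the $B$-computable
tree $T$. Given $n\geq|\sigma|$, search for a level $k\geq n$ at which all
nodes of $T$ extending $\sigma$ have the same first $n$ bits. Such a level
exists by K\"onig's lemma, and these bits are $Z\uh n$.
\end{proof}

\subsection{Computable ordinals}\label{subsec-ordinals}

A computable ordinal $\alpha>0$ is the order type of a computable
well-ordering of a nonempty computable set $W\subseteq\omega$. List $W$
computably as $w_0,w_1,\dotsc$, repeating every element infinitely often,
and define the \emph{label} $\ell(n)<\alpha$ to be the order type of the
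set of predecessors of $w_n$. Then
\begin{itemize}
\item[--] the relation $\ell(m)\leq\ell(n)$ is decidable, and
\item[--] every $\beta<\alpha$ is the label of infinitely many numbers.
\end{itemize}
For $\beta\leq\alpha$ let
\[
L_\beta=\{n\colon\ell(n)<\beta\}.
\]
Each $L_\beta$ is computable, since $L_\alpha=\omega$ and any
$\beta<\alpha$ equals $\ell(k)$ for some $k$. Furthermore,
$L_0=\emptyset$, the set $L_{\beta+1}\setminus L_\beta$ is infinite for
$\beta<\alpha$, and $L_\beta=\bigcup_{\gamma<\beta}L_\gamma$ for
limit~$\beta$.

\section{Special cases of Theorem~\ref{thm-main}}\label{sec-special}

This section is motivation only. Let $(A_s)_{s\in\omega}$ approximate a
random $A\in\mathbf r$. Column $n$ of our output $\Phi(X)$ will list the
stages $s\geq n$ at which $A_s$ agrees with $X$ on a finite set $F_n$
containing $n$. The only thing to choose is $F_n$. Call $m$ an
\emph{error} of $X$ if $X(m)\neq A(m)$. Since $A_s(m)$ eventually settles,
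an error $m$ empties almost all columns $n$ with $m\in F_n$.

\subsection{The case $\alpha=1$}

Take $F_n=\{0,\dotsc,n\}$; this gives a variant of Porter's tally
functional~\cite{Por15}. Any error empties almost all columns, so for
$X\neq A$ finitely many bits of $X$ determine the entire output. On the
other hand, every column $n$ of $\Phi(A)$ has an entry $s$, and this entry
reveals $A(n)=A_s(n)$. Thus $\Phi(A)$ has degree $\mathbf r$, and it is
the only limit point of the range of $\Phi$.

\subsection{The case $\alpha=2$}

Let $F_n$ consist of the even numbers up to $n$ if $n$ is even, and of all
numbers up to $n$ if $n$ is odd. An even error again empties almost all
columns. An odd error empties almost all odd columns but leaves the even
ones intact. The outputs now fall into three degrees, those of
$\emptyset$, of the even half of $A$, and of $A$. Their ranks will be $0$,
$1$, and $2$, respectively.

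\subsection{The case $\alpha=\omega$}

With infinitely many labels, it matters that errors propagate upwards. If
each column only inspected positions with its own label, then the output
would record the set of labels at which errors occur, and the range would
be uncountable. This is the obstacle that leads to the dynamic join
in~\cite{HP19}. If each column also inspects the positions with smaller
labels, then the \emph{least} label of an error determines all but
finitely many columns of the output. That label turns out to be the rank
of the output, whatever the value of $\alpha$.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix a random $A\in\mathbf r$ with approximation $(A_s)_{s\in\omega}$, and
let $\ell$ and $L_\beta$ be as in Section~\ref{subsec-ordinals}. Put
$F_n=\{m\leq n\colon\ell(m)\leq\ell(n)\}$ and define
\[
\Phi(X)=\{\langle n,s\rangle\colon
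  s\geq n\text{ and $X$ agrees with $A_s$ on $F_n$}\}.
\]
This is a total Turing functional. Let $\mu=\lambda_\Phi$ and $R=\Phi(A)$.
By Lemma~\ref{lem-induced}, $\mu$ is a computable measure with support
$\cP=\Phi(\cs)$, and (i) holds. For $\beta\leq\alpha$ let
\[
\cC_\beta=\{X\colon X\text{ agrees with $A$ on }L_\beta\}
\quad\text{and}\quad
\cP_\beta=\Phi(\cC_\beta).
\]
These sets are compact and decrease with $\beta$, and we have $\cP_0=\cP$
and $\cP_\alpha=\{R\}$.

\claim{1} For $\beta\leq\alpha$, the set $\cP_\beta$ is a
$\Pi^0_1(A\cap L_\beta)$ class, and each of its members computes
$A\cap L_\beta$.

\claimproof
A cylinder $\cyl\sigma$ meets $\cP_\beta$ exactly when one of the finitely
many cylinders making up $\Phi^{-1}(\cyl\sigma)$ meets $\cC_\beta$. This
is decidable from $A\cap L_\beta$. As $\cP_\beta$ is closed, the first
assertion follows.

Now let $X\in\cC_\beta$ and $n\in L_\beta$. Then $F_n\subseteq L_\beta$,
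so on $F_n$ the sequence $X$ agrees with $A$, and hence with $A_s$ for all
large $s$. With oracle $\Phi(X)$ we can therefore find some $s$ with
$\langle n,s\rangle\in\Phi(X)$. Since $n\in F_n$, any such $s$ satisfies
$A_s(n)=X(n)=A(n)$.\claimqed

\claim{2} For $\beta<\alpha$, every $Z\in\cP_\beta\setminus\cP_{\beta+1}$
is isolated in $\cP_\beta$.

\claimproof
We first show that for each $X\in\cC_\beta\setminus\cC_{\beta+1}$ there is
an $N$ such that
\begin{equation}\label{eq-local}
\Phi(Y)=\Phi(X)\quad\text{for all }Y\in\cC_\beta\cap\cyl{X\uh N}.
\end{equation}
Choose $m$ with $\ell(m)=\beta$ and $X(m)\neq A(m)$, and choose $N>m$ such
that $A_s(m)=A(m)$ for all $s\geq N$. Given
$Y\in\cC_\beta\cap\cyl{X\uh N}$, we compare column $n$ of $\Phi(X)$ with
column $n$ of $\Phi(Y)$.
\begin{itemize}
\item[--] If $n<N$ or $\ell(n)<\beta$, then $F_n\subseteq[0,N)$ or
$F_n\subseteq L_\beta$. So $X$ and $Y$ agree on $F_n$, and the columns are
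equal.
\item[--] Otherwise $m\in F_n$, and $A_s(m)\neq X(m)=Y(m)$ for all
$s\geq n$. So both columns are empty.
\end{itemize}
This proves \eqref{eq-local}. Now take a cylinder $\cV$ that contains $Z$
and is disjoint from the closed set $\cP_{\beta+1}$. The compact set
$\cK=\cC_\beta\cap\Phi^{-1}(\cV)$ is disjoint from $\cC_{\beta+1}$, so the
restriction of $\Phi$ to $\cK$ is locally constant by \eqref{eq-local}.
Hence $\Phi(\cK)=\cP_\beta\cap\cV$ is finite, and $Z$ is isolated
in~$\cP_\beta$.\claimqed

\claim{3} If $\cQ\subseteq\cP$ is a $\Pi^0_1$ class, then
$D^\beta(\cQ)=\cQ\cap\cP_\beta$ for all $\beta\leq\alpha$.

\claimproof
We use induction on $\beta$. The case $\beta=0$ is trivial.

To pass from $\beta<\alpha$ to $\beta+1$, we must show that a point
$Z\in\cQ\cap\cP_\beta$ is isolated in $\cQ\cap\cP_\beta$ if and only if
$Z\notin\cP_{\beta+1}$. The ``if'' direction follows from Claim~2. For the
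other, suppose that $Z$ is isolated in $\cQ\cap\cP_\beta$ and lies in
$\cP_{\beta+1}$. By Claim~1, $Z$ computes $A\cap L_{\beta+1}$, and
$\cQ\cap\cP_\beta$ is a $\Pi^0_1(A\cap L_\beta)$ class. So
Lemma~\ref{lem-isolated} gives
\[
A\cap L_{\beta+1}\leq_{\mathrm T}Z\leq_{\mathrm T}A\cap L_\beta,
\]
contradicting Lemma~\ref{lem-indep}.

For limit $\beta$, it suffices to show that
$\bigcap_{\gamma<\beta}\cP_\gamma\subseteq\cP_\beta$. If $Z$ lies in this
intersection, then the sets $\Phi^{-1}(\{Z\})\cap\cC_\gamma$ for
$\gamma<\beta$ are nonempty, compact, and nested. They have a common
point, which lies in $\bigcap_{\gamma<\beta}\cC_\gamma=\cC_\beta$. Thus
$Z\in\cP_\beta$.\claimqed

\medskip

The theorem now follows. Clearly $R\leq_{\mathrm T}A$, and Claim~1 with
$\beta=\alpha$ gives $A\leq_{\mathrm T}R$, so $R\in\mathbf r$. Claim~1
with $\beta=0$ shows that $\cP$ is a $\Pi^0_1$ class, so by Claim~3 we
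have $D^\beta(\cP)=\cP_\beta$ for $\beta\leq\alpha$. In particular,
$D^\alpha(\cP)=\{R\}$ and $D^{\alpha+1}(\cP)=\emptyset$. Hence every
member of $\cP$ has rank at most $\alpha$ in $\cP$, and
$\rk_\cP(R)=\alpha$. As $\alpha$ is countable, so is $\cP$, and $\mu$ is
countably supported.

Finally, let $Z\in\cP$, let $\beta=\rk_\cP(Z)$, and let $\cQ$ be any
$\Pi^0_1$ class containing $Z$. Applying Claim~3 to $\cQ\cap\cP$, we get
\[
Z\in\cQ\cap\cP_\beta=D^\beta(\cQ\cap\cP)\subseteq D^\beta(\cQ).
\]
So $Z$ does not have rank below $\beta$ in $\cQ$, and therefore
$\rk(Z)=\rk_\cP(Z)$. This proves (iii), and the case $Z=R$ proves (ii).
\end{proof}

The proof also describes the remaining members of the support.

\begin{corollary}\label{cor-support}
For the measure $\mu$ above, every member $Z$ of the support is
$\mu$-random and satisfies $Z\equiv_{\mathrm T}A\cap L_{\rk(Z)}$.
\end{corollary}

\begin{proof}
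We have seen this for $Z=R$. Otherwise $\beta=\rk(Z)<\alpha$ and
$Z\in\cP_\beta\setminus\cP_{\beta+1}$. Claims~1 and~2 and
Lemma~\ref{lem-isolated} give $Z\equiv_{\mathrm T}A\cap L_\beta$. Write
$Z=\Phi(X)$ with $X\in\cC_\beta\setminus\cC_{\beta+1}$, take $N$ as in
\eqref{eq-local}, and obtain $Y$ from $A$ by replacing its first $N$ bits
with $X\uh N$. Then $Y\in\cC_\beta$, so $\Phi(Y)=Z$. As a finite variant
of $A$, the sequence $Y$ is random. Hence $Z$ is $\mu$-random by
Lemma~\ref{lem-induced}.
\end{proof}

\section{Future work}

In the calculation of ranks, the randomness of $A$ served only to make the
degrees of the sets $A\cap L_\beta$ strictly increasing. For $\alpha\geq2$
there is no such chain below a minimal degree, so the method does not
recover the full theorem of Downey, Wu, and Yang~\cite{DWY15}. It would be
interesting to have an equally direct proof of that result.

By Corollary~\ref{cor-support} and Lemma~\ref{lem-indep}, the degrees of
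the members of our support form a chain of order type $\alpha+1$. We do
not know whether the intermediate degrees can be avoided.

\begin{question}
For $\alpha\geq2$, can the measure in Theorem~\ref{thm-main} be chosen so
that every noncomputable member of its support has degree $\mathbf r$?
\end{question}

\end{document}
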